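# Self-correcting neural network surrogates for precessing binaries: worst-case accuracy without retraining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural network surrogates make precessing gravitational waveform models fast, but their accuracy is known only through averages and percentiles. The SEOBNRv5PHM surrogate of Whittall and Pratten has a median mismatch near $10^{-4}$, yet its rotation networks produce mismatches as large as $0.6$. In this article we construct, from any trained surrogate, a corrected model with a worst-case error bound. The correction evaluates the existing networks along rays through the requested point, extrapolates back to that point, and takes a consensus. Suppose that the base model is analytic, and that the error exceeds $x$ on at most a fraction $(\delta/x)^\alpha$ of a $d$-dimensional parameter space. At any given point, the corrected error is then $O(\delta\log^{2d/\alpha}(1/\delta))$ and no larger than the original error, except with a probability exponentially small in the number of rays. Each ray needs $O(\log(1/\delta))$ network calls, whatever the dimension. If the large errors lie near unknown hypersurfaces, the exponent is independent of $d$ and one fixed set of rays works at all points. Both rates are optimal. We also show that retraining cannot make a continuous prediction of the final-angular-momentum frame accurate everywhere. These results are theorems under stated hypotheses, and no implementation is reported.

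## I. Introduction

Bayesian inference on a compact binary merger requires millions of waveforms. Reduced order surrogates [1,2] lower this cost by fitting simple pieces of the waveform across parameter space, and neural networks now perform these fits for precessing binaries [3].

Whittall and Pratten (hereafter WP) [4] built such a surrogate for SEOBNRv5PHM [5], covering mass ratios $q\le10$ and arbitrary spins. Its median mismatch is about $10^{-4}$, but one test binary in a hundred has a mismatch above $10^{-2}$, and one of its rotation components alone reaches $0.618$. WP associate this tail with the conditioning of their quaternion data, and list its removal first among their directions for future work.

Later models cover the smaller domain $q\le4$, $|\vec\chi_i|\le0.8$. Pürrer *et al.* [6] obtained median mismatches of $(0.8\text{–}1.7)\times10^{-4}$ against NRSur7dq4, with 95th percentiles below $10^{-3}$. Ravishankar *et al.* [7] improved the ringdown of that model. To our knowledge, the accuracy of every precessing surrogate rests on test-set statistics. These leave open what happens at a particular binary, which is where the posterior of a loud event concentrates.

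The purpose of this work is to turn average accuracy into accuracy at each point, with the smallest possible loss. We use no new training and no calls to the base model. The construction applies to the WP networks, to those of Ref. [6], and to future models with more parameters.

The idea of repairing a mostly correct function by querying it along random lines comes from the self-correction of polynomials in computer science [8,9]. A median-based version over the real numbers appears in Ref. [10]. Robust polynomial regression [11] also yields uniform bounds, but it reconstructs an entire polynomial, with of order $n^d$ coefficients at degree $n$. Worst-case bounds for networks have also been sought through further training and global optimization [12]. Our contributions are a local corrector for analytic targets with sharp error rates, its deterministic form for thin defects, and the analysis of the precessing problem.

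Section II describes the waveform decomposition, the origin of the tail, and our hypotheses. Section III constructs the corrected model. Section IV proves its error bounds and discusses optimality and cost. Section V gives the consequence for Bayesian inference, and Sec. VI concludes. We set $G=c=1$.

## II. Methodology

### A. Waveform decomposition

The intrinsic parameters are $q$ and the magnitudes and polar angles of the two spins. We rescale them to a point $\lambda\in\Lambda=[0,1]^d$, with $d=7$. Distances in $\Lambda$ use the maximum norm. We write $\mathbb P$ for the uniform probability on $\Lambda$, which is the WP validation distribution.

The inertial (I-frame) waveform is obtained by applying a rotation $R(t;\lambda)\in SO(3)$ to the co-precessing (P-frame) modes $h^P_{\ell m}$. The modes are assembled from an orbital phase $\phi_{\rm orb}$ and co-rotating modes $h^R_{\ell m}$. For matrix-valued time series we use the norm

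$$\|A\|=\max_t|A(t)|_F ,$$

where $|\cdot|_F$ is the Frobenius norm and $t$ runs over the time grid.

WP factor $R$ through the J-frame, whose $z$-axis is the direction $\hat\jmath$ of the final angular momentum. Their networks output

$$Y_1(t)\approx s_1\,q_{J2P}(t),\qquad Y_2\approx s_2\,q_{I2J},$$

where $s_1$ and $s_2$ are the scalar parts of $q_{J2P}(t_{\rm start})$ and $q_{I2J}$. The outputs are normalized and multiplied to give a prediction $\tilde R$.

Let $e_1$ and $e_2$ be the errors of the unnormalized outputs, maximized over time. Normalizing an approximation to a vector $y$ changes the unit vector by at most twice the error divided by $|y|$. The rotation matrices of two unit quaternions differ by at most $2\sqrt2$ times their distance. Hence

$$\|\tilde R-R\|\le4\sqrt2\left(\frac{e_1}{|s_1|}+\frac{e_2}{|s_2|}\right).\tag{1}$$

### B. Origin of the tail

SEOBNRv5PHM defines the J-frame $x$-axis by projecting the I-frame $x$-axis orthogonally to $\hat\jmath$ [5]. With $\varrho=(j_y^2+j_z^2)^{1/2}$, the resulting rotation has trace $\varrho+j_z/\varrho+j_z$. Since $4s_2^2$ is one plus the trace,

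$$4s_2^2=(1+\varrho)(1+j_z/\varrho).$$

Thus $s_2$ vanishes whenever $j_y=0$ and $j_z<0$. This includes every nonprecessing binary whose final angular momentum opposes the orbit. There the network's target is zero, and the predicted frame is determined entirely by the network's error.

WP suggest other conditionings, or Euler angles, as remedies. Neither can make the J-frame uniformly learnable.

**Proposition 1.** *Fix $q$, $|\vec\chi_1|$ and $\vec\chi_2$, and let the direction of $\vec\chi_1$ range over the sphere. Assume that the evolution up to merger depends continuously on this direction, conserves $|\vec S_1|$, and ends with $|\vec S_1|>|\vec L+\vec S_2|$. Choose the J-frame $x$-axis of each binary in any way. Then any prediction of this axis that is continuous in $(\theta_1,\phi_1)\in[0,\pi]\times[0,2\pi]$ is wrong by at least $45^\circ$ somewhere.*

The proof is in Appendix A. The inequality holds if the final $|\vec L|/(m_1m_2)$ is below $q|\vec\chi_1|-|\vec\chi_2|/q$. At $q=10$ and $|\vec\chi_1|=1$ this threshold is at least $9.9$. The Newtonian value of $|\vec L|/(m_1m_2)$ is only $5.2$ at the WP reference frequency, and it decreases thereafter.

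Known obstructions in rotation learning concern the representation of the output [13]. Proposition 1 concerns the frame itself and holds for every representation.

The product $R$ does not depend on the choice of J-frame $x$-axis, so we shall correct $R$ rather than its factors. Training directly on $R$, as Ref. [6] does with its quaternion, also avoids this obstruction. It does not by itself give a worst-case bound.

### C. Measures of faithfulness

Let $F$ be a data piece with values in a finite-dimensional normed space, such as $R$, $\phi_{\rm orb}$ or $h^R_{\ell m}$. Let $\tilde F$ be a measurable prediction of it, and put $E(\lambda)=\|\tilde F(\lambda)-F(\lambda)\|$. We consider two alternative hypotheses.

**(T) Tail bound.** For some $0<\alpha\le2$ and all $x>0$,

$$\mathbb P(E>x)\le(\delta/x)^\alpha .$$

**(S) Thin defects.** For some $p\ge1$ and all $\lambda\notin\Sigma$,

$$E(\lambda)\le\delta\,\operatorname{dist}(\lambda,\Sigma)^{-p}.$$

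Here $\Sigma$ is a finite union of graphs, each giving one coordinate as an $L_a$-Lipschitz function of the others. We put $B=2\sum_a(1+L_a)$. The location of $\Sigma$ need not be known.

Both hypotheses allow errors of order one, however small $\delta$ is. Any surrogate with root-mean-square error $\delta$ satisfies (T) with $\alpha=2$, by Markov's inequality.

For the WP rotation, (T) follows from the mean-square errors of the raw outputs. Suppose that the $e_i$ have root-mean-square values at most $\delta_0$, and that $\mathbb P(|s_i|<\sigma)\le(c_0\sigma)^b$ for all $\sigma>0$. The second condition involves only the base model, and $b=1$ corresponds to simple zeros. For any $y,\sigma>0$,

$$\mathbb P(e_i/|s_i|>y)\le(c_0\sigma)^b+\delta_0^2/(y\sigma)^2 .$$

Choose $\sigma$ to make the two terms equal, and take $y=x/(8\sqrt2)$. Equation (1) then gives (T) with

$$\alpha=\frac{2b}{2+b},\qquad \delta=4^{1/\alpha}\,8\sqrt2\,c_0\,\delta_0.\tag{2}$$

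Equation (1) gives (S) if $1/|s_i|$ and $e_i/\delta_0$ grow at most as inverse powers of the distance to a set $\Sigma$ containing the zeros of $s_i$ and the singularities of the J-frame. This is a stronger assumption about the trained networks.

## III. Model construction

### A. Extrapolation along a ray

Fix an integer $n\ge1$ and a length $0<\zeta\le1$. Given an *anchor* $\mu\in\Lambda$, define the nodes

$$\lambda_j=\lambda+\tau_j(\mu-\lambda),\qquad \tau_j=\zeta j^2/n^2,\qquad j=1,\dots,n .$$

They lie in $\Lambda$ by convexity, even when $\lambda$ is on the boundary. Polynomial extrapolation to $\tau=0$ gives the estimate

$$G(\lambda;\mu)=\sum_{j=1}^n w_j\tilde F(\lambda_j),\tag{3}$$

with the classical Richardson weights

$$w_j=\prod_{k\ne j}\frac{k^2}{k^2-j^2}=\frac{2(-1)^{j+1}(n!)^2}{(n-j)!\,(n+j)!}.$$

Since $|w_j|=2\binom{2n}{n+j}/\binom{2n}{n}$,

$$|w_j|\le2,\qquad 1+\sum_j|w_j|=\frac{4^n}{\binom{2n}{n}}\le2\sqrt n .\tag{4}$$

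The quadratic spacing is what keeps these weights bounded. Equally spaced nodes would give exponentially large ones.

Define the extrapolation error of the base model by

$$D(\lambda)=\sup_{\mu\in\Lambda}\Big\|F(\lambda)-\sum_jw_jF(\lambda_j)\Big\| .$$

It does not involve the networks. By the triangle inequality,

$$\|G(\lambda;\mu)-F(\lambda)\|\le D(\lambda)+2\sum_jE(\lambda_j).\tag{5}$$

The error at $\lambda$ itself does not enter.

### B. Surrogate evaluation

Draw $N$ independent anchors $\mu_1,\dots,\mu_N$ uniformly from $\Lambda$ and store them. Given a tolerance $\epsilon$, evaluate the corrected model $\hat F(\lambda)$ as follows.

1. Compute the $N$ estimates $G(\lambda;\mu_k)$.
2. For each estimate, find the smallest closed ball centered on it that contains more than half of the estimates. Select the estimate with the smallest ball.
3. If $F$ is a rotation, replace each matrix of the selected estimate by a nearest rotation in the Frobenius norm. Call the result $\bar G$.
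4. Return $\tilde F(\lambda)$ if $\|\tilde F(\lambda)-\bar G\|\le12\epsilon$. Otherwise return $\bar G$.

Step 2 is the standard median in a metric space [14]. Step 4 is a safeguard, related to the non-worsening projection of Ref. [15]. It is the only step that uses $\epsilon$.

**Lemma 1.** *If more than half of the estimates are within $\epsilon$ of $F(\lambda)$, then*

$$\|\hat F(\lambda)-F(\lambda)\|\le\min\{E(\lambda),\,18\epsilon\}.\tag{6}$$

*Proof.* The ball of radius $2\epsilon$ about an accurate estimate contains all the accurate estimates. The selected ball therefore has radius at most $2\epsilon$. Two majorities intersect, so it contains an accurate estimate, and its center is within $3\epsilon$ of $F(\lambda)$.

Step 3 moves each matrix by no more than its distance to the true rotation. Hence $\|\bar G-F(\lambda)\|\le6\epsilon$.

If step 4 keeps $\tilde F(\lambda)$, the error is $E(\lambda)\le18\epsilon$. If it does not, then $E(\lambda)>6\epsilon$, while the new error is at most $6\epsilon$. ∎

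## IV. Model guarantees

### A. Domain of validity

Call $\lambda$ *regular* if, on the part of $\Lambda$ within distance $\zeta$ of $\lambda$, the target $F$ is within $\epsilon_0$ of a function that is holomorphic and bounded by $K$ on the complex polydisc of radius $2\zeta$ about $\lambda$. The allowance $\epsilon_0$ covers numerical noise and small nonanalytic terms.

**Lemma 2.** *At a regular point,*

$$D(\lambda)\le D_n:=4^{1-n}K+2\sqrt n\,\epsilon_0 .$$

*Proof.* Let $g(\tau)$ be the holomorphic function restricted to the ray. It is holomorphic for $|\tau|<2\zeta$, so Cauchy's estimate gives $\|g^{(n)}\|\le Kn!\,\zeta^{-n}$ on $[0,\zeta]$. The Lagrange remainder at $\tau=0$ is therefore at most

$$K\zeta^{-n}\prod_j\tau_j=K\,(n!/n^n)^2\le4^{1-n}K .$$

The difference between $F$ and $g$ contributes at most $2\sqrt n\,\epsilon_0$, by Eq. (4). ∎

Regularity is a hypothesis on the base model. It is natural for $R$ during the inspiral, because solutions of analytic differential equations, and the times at which they cross a surface transversally, depend analytically on the initial data. In particular, the zeros of $s_1$ and $s_2$ are not obstacles to it.

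There are two known exceptions in the WP setting.

* SEOBNRv5PHM switches its post-merger precession frequency where the final spin is orthogonal to the orbital angular momentum (Eq. (21) of Ref. [5]). Near that surface the correction should be restricted to earlier times. Smaller nonanalytic effects of the merger attachment must be counted in $\epsilon_0$.
* WP fix the branch of $\phi_{\rm orb}$ by requiring $\mathrm{Re}\,h^R_{21}(t_{\rm start})>0$. This adds $\pi$ to the phase, and reverses the odd-$m$ co-rotating modes, wherever the underlying $(2,1)$ amplitude changes sign. Those pieces are not regular within distance $\zeta$ of such a surface. The rotation is unaffected.

### B. Faithfulness to the base model

**Theorem 1.** *Assume (T) and $d\ge3$, and set*

$$\epsilon=D_n+4\delta\left[8\,(n^2/\zeta)^d\right]^{1/\alpha}.$$

*Then at every regular $\lambda$, Eq. (6) holds with probability at least $1-e^{-N/8}$ over the anchors.*

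*Proof.* For a uniform anchor, $\lambda_j$ is uniform on the set $(1-\tau_j)\lambda+\tau_j\Lambda$, which lies in $\Lambda$ and has volume $\tau_j^d$. Hence

$$\Pr[E(\lambda_j)>x]\le\tau_j^{-d}(\delta/x)^\alpha .$$

This bound equals $1/(8j^2)$ at

$$x_j=\delta\left[8\,(n^2/\zeta)^d\right]^{1/\alpha}j^{-(2d-2)/\alpha}.$$

So, except with probability $\pi^2/48<1/4$, we have $E(\lambda_j)\le x_j$ for all $j$. No independence between nodes is needed.

Since $(2d-2)/\alpha\ge2$, the powers of $j$ sum to less than 2. Equation (5) and Lemma 2 then show that each ray is accurate to $\epsilon$ with probability at least $3/4$.

The rays are independent. By Hoeffding's inequality [16], at least half of them fail with probability at most $e^{-2N(1/4)^2}=e^{-N/8}$. Lemma 1 completes the proof. ∎

Take $n=1+\lceil\log_4(K/\delta)\rceil$, so that $4^{1-n}K\le\delta$. If $\epsilon_0=O(\delta)$, then at fixed $K$ and $\zeta$,

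$$\|\hat F(\lambda)-F(\lambda)\|=O\!\left(\delta\log^{2d/\alpha}(1/\delta)\right).\tag{7}$$

For a seven-parameter network with root-mean-square error $\delta$, the exponent is 7. The proof uses only convexity of the domain, so it also applies in the Cartesian spin coordinates of Ref. [6]. For the WP rotation with simple zeros, Eq. (2) gives $O(\delta_0\log^{21}(1/\delta_0))$. This bound holds even where $s_1s_2=0$.

The probability in Theorem 1 refers to the anchors, and not to the binary. Under (S) we can go further, removing both the dimension from the exponent and all exceptional points.

**Theorem 2.** *Assume (S), let $0<\eta<1$, and set*

$$H=56Bn^2/\zeta,\qquad \epsilon=D_n+2\delta(2H)^p,\qquad N\ge8\ln\!\big(\lceil H\rceil^d/\eta\big).$$

*With probability at least $1-\eta$ over the anchors, Eq. (6) holds at all regular $\lambda$ simultaneously.*

*Proof.* Fix $\lambda$, and let $y_j=\operatorname{dist}(\lambda_j,\Sigma)$. A point within distance $y$ of an $L_a$-Lipschitz graph is within $(1+L_a)y$ of it along the graph's dependent coordinate. The coordinates of $\lambda_j$ are independent and uniform on intervals of length $\tau_j$. Therefore

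$$\Pr[y_j\le y]\le By/\tau_j .$$

The variables $X_j=\tau_j/(By_j)$ thus satisfy $\Pr[X_j\ge x]\le1/x$. They may have infinite mean, so we truncate them, as in the summation of weak-type inequalities [17].

The probability that $X_j>16j^2$ for some $j$ is at most $\pi^2/96<0.103$. Also,

$$\mathbb E\sum_j\frac{\min(X_j,16j^2)}{j^2}\le\sum_{j\ge1}\frac{1+\ln(16j^2)}{j^2}<8.1 .$$

By Markov's inequality, the truncated sum exceeds 56 with probability less than $0.145$. So with probability at least $3/4$,

$$\sum_j\frac1{y_j}=\frac{Bn^2}{\zeta}\sum_j\frac{X_j}{j^2}\le H.\tag{8}$$

Now divide $\Lambda$ into $\lceil H\rceil^d$ equal cubes. By Hoeffding's inequality and a union bound, with probability at least $1-\eta$, more than half of the anchors satisfy Eq. (8) at each cube center.

Any point of $\Lambda$ is within $1/(2H)$ of a center. Moving from the center to that point moves each node by at most $1/(2H)$. This is at most $y_j/2$, because Eq. (8) implies $y_j\ge1/H$. For the same anchors, the new distances $y_j'$ therefore satisfy $\sum_j1/y_j'\le2H$.

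Since $p\ge1$, the new nodes obey

$$\sum_jE(\lambda_j)\le\delta\Big(\sum_j1/y_j'\Big)^p\le\delta(2H)^p .$$

Equation (5) and Lemmas 1 and 2 give the result. ∎

With the same $n$ and $\epsilon_0=O(\delta)$, a single deterministic model has uniform error

$$O\!\left(\delta\log^{2p}(1/\delta)\right)\tag{9}$$

on the regular set. It needs only $N=O(d\log\log(1/\delta)+\log(1/\eta))$ rays.

We next convert these bounds into mismatches. Let $\Delta=\|\hat R-R\|$. Write $|h^P_\ell|$ for the Euclidean norm over $m$, and $\delta h^P_\ell$ for the error in the P-frame modes.

Two rotations separated by an angle $\omega$ have Frobenius distance $2\sqrt2\sin(\omega/2)$. Their Wigner matrices differ in operator norm by

$$\max_{|m|\le\ell}|e^{im\omega}-1|\le2\ell\sin(\omega/2).$$

The Cauchy–Schwarz inequality and $\sum_m|{}_{-2}Y_{\ell m}|^2=(2\ell+1)/4\pi$ then bound the strain error, in every direction and polarization, by

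$$W(t)=\sum_\ell\sqrt{\frac{2\ell+1}{4\pi}}\left(\frac{\ell\Delta}{\sqrt2}\,|h^P_\ell(t)|+|\delta h^P_\ell(t)|\right).$$

Let $S_{\min}$ be the minimum of the noise spectrum over the band. By Parseval's identity, the noise-weighted norm of the error is at most $u$, where

$$u^2=\frac2{S_{\min}}\int W^2\,dt$$

and the integral is taken on the time grid.

At signal-to-noise ratio $\rho_i$, the match obeys $1-\mathcal M_i\le u^2/\rho_i^2$. Indeed, if $u<\rho_i$, the angle between the two waveforms is acute and has sine at most $u/\rho_i$. Otherwise the bound is trivial.

The orientation-averaged mismatch [18] used by WP therefore satisfies

$$\overline{\mathcal M}_{\rm SNR}=1-\left(\frac{\sum_i\mathcal M_i^3\rho_i^3}{\sum_i\rho_i^3}\right)^{1/3}\le\frac{u^2\sum_i\rho_i}{\sum_i\rho_i^3}\le\frac{u^2}{\overline{\rho^2}},\tag{10}$$

where $\overline{\rho^2}$ is the mean of $\rho_i^2$. The two steps use the power-mean inequality and Chebyshev's sum inequality.

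The corrected rotation thus contributes $O(\delta^2\log^{4d/\alpha}(1/\delta))$ to the mismatch under (T), and $O(\delta^2\log^{4p}(1/\delta))$ under (S). The P-frame error satisfies

$$|\delta h^P_{\ell m}|\le|\delta h^R_{\ell m}|+|m|\,|h^R_{\ell m}|\,|\delta\phi_{\rm orb}| .$$

Correcting these pieces as well gives the same bounds for the complete waveform, wherever all pieces are regular and satisfy the same hypothesis.

### C. Optimality

The logarithms in Eqs. (7) and (9) cannot be removed, or their exponents lowered.

**Theorem 3.** *Fix $K\ge3$ and $\zeta$, and take $\epsilon_0=0$. Consider any procedure, possibly randomized, that has unlimited access to $\tilde F$ but none to $F$. For all small $\delta$ there is a rotation-valued pair $(F,\tilde F)$, regular everywhere and satisfying (T), on which the procedure has error at least*

$$c\,\delta\log^{2d/\alpha}(1/\delta)$$

*at some point, with probability at least $1/2$. The same holds under (S) with $c\,\delta\log^{2p}(1/\delta)$. The constant $c>0$ is independent of $\delta$ and of the procedure.*

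The proof is in Appendix B. This is optimality over the class of targets allowed by the hypotheses. Special structure in a particular base model could permit a smaller error.

### D. Waveform cost

A corrected evaluation makes $nN+1$ calls to the relevant networks, all of which can be batched. The rotation of the modes onto the line of sight is performed only once.

In Table IV of Ref. [4], the downsampled quaternion modules take $0.024$ ms of the $0.88$ ms per batched waveform. At those rates, about 37 extra calls would double the cost. The choice $n=4$, $N=74$, for which $e^{-N/8}<10^{-4}$, would multiply it by about nine, against a reported speedup of 70 on the same GPU. These figures are arithmetic on published timings, and they omit the cost of combining the estimates.

A cheaper rule is available near an isolated zero surface of $s_i$ in the interior of $\Lambda$. Take a line crossing it at a known coordinate $v_0$. Suppose that along this line $E\le\delta/|v-v_0|$ and $\|R''\|\le K_2$, and put $\ell_0=(4\delta/3K_2)^{1/3}$.

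Keep the original prediction when $|v-v_0|>\ell_0/2$, where its error is below $2\delta/\ell_0$. Otherwise average the predictions at $v\pm\ell_0$. Taylor's theorem bounds the error of this average by

$$\frac{4\delta}{3\ell_0}+\frac{K_2\ell_0^2}{2}=\frac{2\delta}{\ell_0}=(6K_2\delta^2)^{1/3}.$$

Projection onto rotations at most doubles it. Two extra calls, made only in a thin layer, thus reduce an error of order one to $O(\delta^{2/3})$.

## V. Applications to Bayesian inference

A test-set percentile refers to one distribution of binaries. It gives no protection for a population concentrated elsewhere, such as one with large anti-aligned spins. A uniform bound protects all populations at once.

Consider Gaussian noise and the event of Theorem 2. Take any prior supported on regular points, and let $u_*$ bound $u$ on its support. At fixed parameters, the data distributions of the base and corrected models differ in total variation by at most

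$$\operatorname{erf}\!\big(u_*/2\sqrt2\big)\le u_*/\sqrt{2\pi}.$$

The same bound holds for the joint distributions of parameters and data, and for the marginal distributions of the data. The triangle inequality then gives the standard stability estimate

$$\mathbb E_{\rm data}\,\mathrm{TV}(\text{base posterior},\text{corrected posterior})\le\sqrt{2/\pi}\;u_*,$$

with data drawn from the base model under that prior.

When all pieces are corrected, $u_*$ is of order $\rho\,\delta\log^{2p}(1/\delta)$, where $\rho$ is the largest orientation-averaged signal-to-noise ratio considered. The prior may be concentrated exactly on the singular set of the original surrogate.

## VI. Conclusions

We have shown that a surrogate that is accurate on average can be made accurate at every regular point, without retraining. The loss is a power of $\log(1/\delta)$, whose optimal exponent we determined under two hypotheses. On the event that the rays succeed, no data piece becomes less accurate. For the WP model, this replaces rotation errors of order one by errors nearly linear in the average network error. Proposition 1 shows that retraining a continuous J-frame network could not remove the defect in that factor.

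The improvement is a mathematical guarantee, and it has limits. We have not run the corrected model, or verified the hypotheses for the trained networks. The constants, especially in Theorem 1, are too large to yield a useful numerical certificate from the published statistics. The median mismatch need not improve, and evaluation is slower. The selection steps can introduce jumps of order $\epsilon$ in parameter space, and discontinuities of the base model are not repaired.

The natural next step is to test the two-point rule and small values of $n$ on the WP networks. Since the length of each ray computation does not depend on the dimension, the method may also be useful for eccentric, precessing surrogates, where test sets will cover the parameter space more sparsely.

## Appendix A: The J-frame obstruction

Let $\nu\in S^2$ be the initial direction of $\vec S_1$. The evolution, with time rescaled to a fixed interval, is a homotopy from the identity map of $S^2$ to the final direction of $\vec S_1$. At the final time, $\vec S_1+\tau(\vec L+\vec S_2)$ is nonzero for $0\le\tau\le1$. Hence $\hat\jmath:S^2\to S^2$ has degree one.

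Let $\hat x(\nu)\perp\hat\jmath(\nu)$ be the chosen axis, which need not be continuous. Let $\pi$ map the closed coordinate rectangle onto $S^2$. Suppose that a continuous prediction $\tilde x(z)$ makes an angle less than $45^\circ$ with $\hat x(\pi z)$ at every point $z$ of the rectangle.

For each $\nu$ define

$$U_\nu=S^2\setminus\pi\big\{z:\angle(\tilde x(z),\hat x(\nu))\ge45^\circ\big\}.$$

This set is open, because the removed set is compact, and it contains $\nu$. If $\nu'\in U_\nu$ and $\pi z=\nu'$, then $\tilde x(z)$ is less than $45^\circ$ from both $\hat x(\nu)$ and $\hat x(\nu')$. So $\hat x(\nu)\cdot\hat x(\nu')>0$.

Take a finite subcover $U_{\nu_a}$ and a subordinate partition of unity $\psi_a$. The field $V=\sum_a\psi_a\,\hat x(\nu_a)$ is continuous and satisfies $V\cdot\hat x>0$. Its component orthogonal to $\hat\jmath$ therefore never vanishes, and can be normalized to a continuous unit field $\hat V$.

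Then $\hat\jmath\cos\vartheta+\hat V\sin\vartheta$, for $\vartheta$ from $0$ to $180^\circ$, is a homotopy from $\hat\jmath$ to $-\hat\jmath$. These maps have degrees $1$ and $-1$, a contradiction. ∎

## Appendix B: The lower bounds

We use the Fejér polynomial, as in classical extremal examples for polynomial inequalities. With $T_k$ the Chebyshev polynomials, put

$$U(x)=\frac{1-T_n(1-2x)}{2n^2x}=\frac1{n^2}\sum_{|k|<n}(n-|k|)\,T_{|k|}(1-2x).$$

On $[0,1]$ it satisfies

$$U(0)=1,\qquad 0\le U(x)\le\min\{1,\,1/(n^2x)\},\qquad \int_0^1U^2dx\le2/n^2 .$$

The Chebyshev recurrence gives $|T_k(w)|\le(2|w|+1)^k$. Hence $|U|\le11^n$ within complex distance $2\zeta\le2$ of $[0,1]$.

Write $\lambda=(x_1,\dots,x_d)$, and let

$$f(\lambda)=a\prod_{i=1}^{\kappa}U(x_i)^k .$$

Take $\tilde F$ to be the identity matrix, and $F_\pm$ to be the rotations about the $z$-axis by the angles $\pm f$. For both targets, $E\le\sqrt2f$.

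*Hypothesis (T).* Choose $\kappa=d$, $k=\lceil2/\alpha\rceil$ and $a=\delta(n^2/2)^{d/\alpha}/\sqrt2$. Since $U^{k\alpha}\le U^2$, the mean of $E^\alpha$ is at most $(\sqrt2a)^\alpha(2/n^2)^d=\delta^\alpha$. Markov's inequality gives (T).

*Hypothesis (S).* Choose $\kappa=1$, $k=\lceil p\rceil$ and $a=\delta n^{2p}/\sqrt2$. Then $E\le\delta/x_1^p$, which is (S) with $\Sigma=\{x_1=0\}$.

In either case take

$$n=\left\lfloor\frac{\ln(1/\delta)}{2k\kappa\ln11}\right\rfloor .$$

On all the relevant polydiscs, $|f|\le a\,\delta^{-1/2}\le1$ for small $\delta$. There $\|F_\pm\|^2\le1+2\cosh2<9$, so both targets are regular with $K=3$.

At $\lambda=0$ the targets are separated by $2\sqrt2\sin a\ge2a$. The procedure sees the same $\tilde F$ in both cases, and no output can be at distance less than $a$ from both. For one of the targets, its error is therefore at least $a$ with probability at least $1/2$. Substituting $n$ into $a$ gives the two stated bounds. ∎
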